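\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ct}{\mathcal C_\theta}
\newcommand{\J}{\mathcal J}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Pop}{\mathcal P}
\newcommand{\Ft}{\mathcal F_\theta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The sharp range of contact angles]{The sharp range of contact angles for the capillary logarithmic Gauss curvature flow and the capillary Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the capillary logarithmic Gauss curvature flow for all contact angles $\theta\in(0,\pi)$. For $\theta\le\pi/2$, every strictly convex initial hypersurface has exactly one dilation that converges to a translating solution, and the convergence is exponential. For $\theta>\pi/2$ this fails for every prescribed function, and a solution converges if and only if its volume and the curvature of its contact line stay bounded. We also settle the capillary Minkowski problem for obtuse angles. It is solvable if and only if a ball rolls freely in the wetting face of an associated Minkowski body. Among the data satisfying the natural integral conditions, the solvable ones are nowhere dense in $L^1$.
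\end{abstract}
\maketitle

\section{Introduction}

The Minkowski problem is to recover a convex body from its surface area measure. For smooth data it is a Monge--Amp\`ere equation on the sphere, whose theory is due to Nirenberg, Pogorelov, Cheng and Yau, Caffarelli and others; see \cite{CY,Caf1,Caf2,Sch}. Chou and Wang \cite{CW} found a parabolic approach. Under their logarithmic Gauss curvature flow, a suitable dilation of any closed strictly convex hypersurface converges to a translating solution.

Mei, Wang and Weng \cite{MWW} posed the corresponding problem for hypersurfaces meeting a hyperplane at a constant angle $\theta$, and solved it for $\theta\in(0,\pi/2]$. Hu, Hu and Ivaki \cite{HHI} gave a flow proof for even data and acute angles. Recently, Mei and Weng \cite[Theorem 1.1]{MW} proved the capillary analogue of the Chou--Wang theorem for $\theta\in(0,\pi/2)$, with no symmetry assumption. The capillary Minkowski problem for $\theta>\pi/2$ is recorded as open in \cite[Section 1]{HHI}. For related curvature problems, an extension to obtuse angles is expected in \cite{MWW2,MWW3}. The failure of the usual boundary estimates for flows in this range is discussed in \cite{MaWZ}.

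In this paper we show that the theorem of Mei and Weng holds precisely for $\theta\le\pi/2$. For obtuse angles we identify the obstruction, both for the flow and for the Minkowski problem.

Our notation follows \cite{MW}. Let $n\ge2$, $\theta\in(0,\pi)$ and $e=-E_{n+1}$. We write $x=(x',x_{n+1})$, and call $x$ \emph{horizontal} if $x_{n+1}=0$. A \emph{capillary hypersurface} is a smooth compact hypersurface $\Sigma\subset\{x_{n+1}\ge0\}$, meeting $\{x_{n+1}=0\}$ exactly in $\p\Sigma$, whose outward normal satisfies $\nu_{n+1}=\cos\theta$ on $\p\Sigma$. All capillary hypersurfaces below are strictly convex, meaning that their principal curvatures are positive. We denote the enclosed body by $\widehat\Sigma$ and its \emph{wetting part} by $D=\widehat\Sigma\cap\{x_{n+1}=0\}\subset\RR^n$. The \emph{contact line} is $\p\Sigma=\p D$.

The capillary Gauss map $\xi=\widetilde\nu=\nu+\cos\theta\,e$ parametrizes $\Sigma$ over the unit spherical cap $\Ct$. Through $\xi\leftrightarrow\nu$ we identify $\Ct$ with $\{\nu\in\Sph^n:\nu_{n+1}\ge\cos\theta\}$. Its round metric is $\sigma$, its outward conormal is $\mu$, and its support function is $\ell=1-\cos\theta\,\nu_{n+1}>0$.

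Given a positive $f\in C^\infty(\Ct)$, the flow of \cite{MW} is $\p_tX=-\log(K/f(\widetilde\nu))\,\widetilde\nu$ with fixed contact angle $\theta$, where $K$ is the Gauss curvature. For the support function $h$ it reads
\begin{equation}\label{flow}
\begin{cases}
\p_th=\ell F,\qquad F:=\log\det A+\log f,&\text{in }\Ct\times[0,T),\\
\n_\mu h=\cot\theta\,h&\text{on }\p\Ct\times[0,T),
\end{cases}
\end{equation}
where $A=\n^2h+h\sigma>0$. Throughout, $T$ is the maximal existence time. We call $f$ \emph{balanced} if
\begin{equation}\label{balance}
\int_{\Ct}\frac{\xi_i}{f}\,d\sigma=0,\qquad i=1,\dots,n.
\end{equation}
There is exactly one horizontal $\eta$ for which $f_\eta:=fe^{\ip{\eta}{\xi}/\ell}$ is balanced. We say that a solution \emph{converges to a translator} if $T=\infty$ and $X(\cdot,t)+t\eta$ converges smoothly to a strictly convex capillary hypersurface $X^*$. The Gauss curvature of $X^*$ is then $f_\eta$. We say that the convergence is \emph{exponential} if, for some $c>0$ and all $k$,
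\[
\|X(\cdot,t)+t\eta-X^*\|_{C^k(\Ct)}\le C_ke^{-ct},\qquad t\ge1.
\]

\begin{thm}\label{thmA}
Let $\theta\in(0,\pi)$ and let $f\in C^\infty(\Ct)$ be positive.
\begin{enumerate}
\item If $\theta\le\pi/2$, then for every capillary hypersurface $\Sigma_0$ there is exactly one $\tau>0$ such that the solution starting from $\tau\Sigma_0$ converges to a translator. The convergence is exponential.
\item If $\theta>\pi/2$, then there is a rotationally symmetric capillary hypersurface $\Sigma_0$ such that, for every $\tau>0$, the solution starting from $\tau\Sigma_0$ either has $T<\infty$ or has enclosed volume tending to infinity.
\end{enumerate}
\end{thm}

In part (1), the right angle and the rate are new relative to \cite{MW}. Part (2) shows that the range cannot be enlarged for any $f$, not even for $f\equiv1$. The next theorem describes what remains true.

\begin{thm}\label{thmB}
Let $\theta\in(\pi/2,\pi)$ and let $f\in C^\infty(\Ct)$ be positive.
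\begin{enumerate}
\item A solution converges to a translator if and only if the volume of $\widehat\Sigma_t$ and the principal curvatures of $\p\Sigma_t\subset\RR^n$ are bounded on $[0,T)$. The convergence is then exponential.
\item Every $\Sigma_0$ has a dilation for which $\diam\Sigma_t$ stays between two positive constants on $[0,T)$. At most one dilation of $\Sigma_0$ converges to a translator.
\item Let $\alpha\in(0,1)$. If $f_\eta$ is the Gauss curvature of a capillary hypersurface $\Sigma^*$, then every $\Sigma_0$ whose support function is sufficiently $C^{2,\alpha}$-close to that of $\Sigma^*$ has a dilation converging to a translator.
\end{enumerate}
\end{thm}

We turn to the capillary Minkowski problem. Call $f$ \emph{solvable} if it is the Gauss curvature of a capillary hypersurface. Besides \eqref{balance}, there is a second elementary necessary condition,
\begin{equation}\label{mass}
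m(f):=\int_{\Ct}\frac{\nu_{n+1}}{f}\,d\sigma>0,
\end{equation}
because $m(f)$ is the area of the wetting part. It is automatic only for $\theta\le\pi/2$. Let $\Ft$ be the set of positive smooth functions satisfying \eqref{balance} and \eqref{mass}. For $f\in\Ft$, Minkowski's existence and uniqueness theorems \cite[Chapter 8]{Sch} give a convex body $\Omega_f$, unique up to translation, with surface area measure
\[
f^{-1}\sigma|_{\Ct}+m(f)\,\delta_e .
\]
We place it in $\{x_{n+1}\ge0\}$ so that its face $D_f$ with normal $e$ lies in $\{x_{n+1}=0\}$. Whether a body obtained from the classical problem is capillary is not clear a priori; compare \cite{HI}. We say that \emph{a ball rolls freely in} $D_f$ if, for some $\rho>0$, each point of $\p D_f$ lies in a closed $n$-ball of radius $\rho$ contained in $D_f$.

\begin{thm}\label{thmC}
Let $\theta\in(\pi/2,\pi)$.
\begin{enumerate}
\item A positive smooth $f$ is solvable if and only if $f\in\Ft$ and a ball rolls freely in $D_f$.
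\item The solvable functions are nowhere dense in $\Ft$ for the distance $\|f_1^{-1}-f_2^{-1}\|_{L^1}$. Moreover, $\Ft$ contains unsolvable functions that are even in $\xi'$ and arbitrarily close to $1$ in this distance.
\end{enumerate}
\end{thm}

Thus \cite[Theorem 1.1]{MWW} fails for every obtuse angle, even when \eqref{mass} is added. For an unsolvable $f\in\Ft$, no solution of \eqref{flow} converges to a translator. The criterion in (1) is not an explicit condition on $f$. However, (2) shows that no condition which is open in $L^1$ and holds for some $f\in\Ft$ can be sufficient.

We outline the proofs. The idea of selecting a critical dilation comes from \cite{CW,MW}. We make the selection by a mountain pass argument for the monotone functional of \cite{MW}. This bounds the diameter for every angle before any curvature estimate is available, so the moving center of \cite{CW,MW} is not needed. The principal radii are estimated by Pogorelov's method, with one test function for $\theta\le\pi/2$ and another for $\theta>\pi/2$. The rate comes from a gradient inequality of \L ojasiewicz--Simon type \cite{Si}. The negative results reflect two phenomena peculiar to obtuse angles: the wetting part can collapse while the body stays large, and $\Omega_f$ can have ridges issuing from the contact line. For Theorem \ref{thmC}(1) we reflect the support function across planes chosen according to the scale, and then apply Caffarelli's perturbation method \cite{Caf2} in the iterative form of \cite{JW}. For related boundary regularity results on convex domains, see \cite{JT}.

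\medskip
\noindent\textit{Organization of the paper.}
Section \ref{s2} collects the basic tools and Section \ref{s3} contains the curvature estimates. Section \ref{s4} selects the dilation. Section \ref{s5} proves Theorems \ref{thmA}(1) and \ref{thmB}. The counterexamples are in Section \ref{s6}, and Theorem \ref{thmC}(1) is proved in Section \ref{s7}.

\section{Preliminaries}\label{s2}

Unless stated otherwise, $\theta\in(0,\pi)$ is arbitrary. Positive constants $c,C$ may depend on $n,\theta,f$, the initial data and the bounds assumed in a statement, but not on time.

\subsection{Admissible functions}
Put $A[\varphi]=\n^2\varphi+\varphi\sigma$. We call $\varphi$ \emph{Robin} if $\n_\mu\varphi=\cot\theta\,\varphi$ on $\p\Ct$, and \emph{admissible} if also $A[\varphi]>0$. The functions $\ell,\nu_1,\dots,\nu_n$ are Robin and $\nu_{n+1}$ is not. We have $A[\ell]=\sigma$ and $A[\nu_i]=0$ for $i\le n+1$. A function $\varphi$ is Robin exactly when $\n_\mu(\varphi/\ell)=0$.

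The smooth admissible functions $h$ are exactly the support functions of capillary hypersurfaces, with $X=\n h+h\nu$; see \cite[Lemma 2.4, Proposition 2.6]{MWWX}. The normal cone of $\widehat\Sigma$ at a point of $\p\Sigma$ is spanned by $\nu$ and $e$. Hence the support function of the body satisfies
\begin{equation}\label{cone}
h_{\widehat\Sigma}(\nu)=h_D(\nu')\qquad\text{for }\nu_{n+1}\le\cos\theta .
\end{equation}
The surface area measure of $\widehat\Sigma$ is $\det A\,\sigma|_{\Ct}+|D|\delta_e$. Let $H=\max_{\widehat\Sigma}x_{n+1}$ and $d=\diam\widehat\Sigma$. This measure has centroid zero, and Cauchy's projection formula applies to it. So, for $i\le n$,
\begin{equation}\label{moments}
\int_{\Ct}\nu_i\det A=0,\qquad \int_{\Ct}\nu_{n+1}\det A=|D|,\qquad \int_{\Ct}|\nu_i|\det A\le2d^{\,n-1}H .
\end{equation}
By Minkowski's uniqueness theorem, $\det A$ determines $h$ up to a horizontal linear function.

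The tensor $A$ is Codazzi. On $\p\Ct$ take an orthonormal frame with $e_n=\mu$. Differentiating the Robin condition along the boundary gives, for $\alpha<n$,
\begin{equation}\label{bdry}
A_{\alpha n}=0,\qquad \n_\mu A_{\alpha\alpha}=\cot\theta\,(A_{nn}-A_{\alpha\alpha}).
\end{equation}
The principal radii of $\p D$ are the eigenvalues of $\sin\theta\,(A_{\alpha\beta})_{\alpha,\beta<n}$.

By standard theory \cite{L}, admissible initial data give a unique maximal solution of \eqref{flow}. It is $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth for $t>0$. On compact time intervals it depends continuously on the initial data in $C^{2,\alpha}$. For $t>0$ we have $\n_\mu F=0$.

As in \cite[Lemma 5.1]{MW}, $\eta$ is the unique critical point of the strictly convex, coercive function $\eta\mapsto\int\ell f^{-1}e^{-\ip{\eta}{\xi}/\ell}$. The function $h+t\ip{\eta}{\xi}$ solves \eqref{flow} with $f_\eta$ in place of $f$. \emph{We therefore assume from now on that $f$ is balanced}, so that $\eta=0$.

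\subsection{A monotonicity formula}
Put
\[
V=\frac1{n+1}\int_{\Ct}h\det A,\qquad L=\int_{\Ct}\frac hf,\qquad \J=L-V .
\]
Here $V$ is the enclosed volume, and its first variation in a Robin direction $\varphi$ is $\int\varphi\det A$. Along the flow we obtain the formula of \cite[Lemma 2.1]{MW},
\begin{equation}\label{mono}
\J'=-I,\qquad I:=\int_{\Ct}\frac\ell f\,(e^F-1)F\ge0 .
\end{equation}
By \eqref{balance}, $L$ is invariant under horizontal translations. If $0\in D$, then $\ip{x}{\nu}_+\le h\le d$ for all $x\in\widehat\Sigma$. Also $\int_{\Ct}\ip{x}{\nu}_+\ge c|x|$ whenever $x_{n+1}\ge0$. Hence
\begin{equation}\label{Ld}
c\,d\le L\le C\,d .
\end{equation}

\begin{lem}\label{vol}
Let $P_0=\int\ell/f$. There is $V_0=V_0(n,\theta,f)$ such that $3P_0\le V'\le3I$ whenever $V\ge V_0$.
\end{lem}

\begin{proof}
We have $V'=\int(\ell/f)Fe^F$ and $e^F-1\le Fe^F\le2(e^F-1)F+1$. Thus
\[
\int_{\Ct}\ell\det A-P_0\le V'\le2I+P_0 .
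\]
Since $|D|\le|\Sigma|$, the isoperimetric inequality gives $\int\ell\det A\ge cV^{n/(n+1)}$. This is at least $4P_0$ for large $V$. Then $V'\ge3P_0$, and so $V'\le2I+V'/3$.
\end{proof}

\subsection{Comparison principle}
If $\n_\mu w=0$ on $\p\Ct$, then $\n w=0$ and $\n^2w\le0$ at every maximum point of $w$, including those on the boundary. We use this fact repeatedly.

\begin{lem}\label{comp}
Let $h$ solve \eqref{flow}, and let $g(\cdot,t)$ be admissible with $\p_tg\le\ell(\log\det A[g]+\log f)$. If $g\le h$ at time $t_0$, then $g\le h$ at later times.
\end{lem}

\begin{proof}
The function $w=(g-h)/\ell$ satisfies $\n_\mu w=0$ and $\p_tw\le a^{ij}A[\ell w]_{ij}$, where $(a^{ij})=\int_0^1A[h+s(g-h)]^{-1}ds$. On a compact time interval, apply the maximum principle to $e^{-Bt}w$ with $B$ large.
\end{proof}

\subsection{The capillary inner radius}
The capillary inner radius is
\[
r=\max_{x_0\ \mathrm{horizontal}}\ \min_{\Ct}\frac{h-\ip{x_0}{\nu}}{\ell}.
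\]
Part (2) of the next lemma is a form of the radius inequality of \cite[Lemma 2.2]{CW} and \cite[Lemma 2.3]{MWW2}.

\begin{lem}\label{inner}
Let $c_0>0$.
\begin{enumerate}
\item If $d\le R$, $|D|\ge c_0$ and $H\ge c_0$, then $r\ge c(R,c_0)>0$.
\item If $\theta\le\pi/2$, $A<M\sigma$ and $d\ge c_0$, then $r\ge c(M,c_0)>0$.
\item For each $\varepsilon>0$ there is $\delta>0$ with the following property. If a solution has $r(t_0)\ge4\varepsilon$, then for some fixed horizontal $x_0$ we have $h-\ip{x_0}{\nu}\ge2\varepsilon\ell$ on $[t_0,t_0+\delta]\cap[0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $D$ contains a ball of radius $\rho=\rho(R,c_0)$, which we center at $0$. Then $h\ge\max\{\rho|\nu'|,\,H\nu_{n+1}-R|\nu'|\}$. This has a positive lower bound, since $E_{n+1}$ is the only point of $\Ct$ with $\nu'=0$.

(2) Since $M\ell-h$ is admissible, $\widehat\Sigma$ is a Minkowski summand of $M\widehat{\Ct}$. So it lies in the ball of radius $M$ tangent to $\Sigma$ at $X(\nu)$, that is,
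\[
|x-X(\nu)|^2\le2M\big(h(\nu)-\ip{x}{\nu}\big),\qquad x\in\widehat\Sigma,\ \nu\in\Ct .
\]
Averaging over the two endpoints of a diameter of $D$ gives $r\ge c(\diam D)^2/M$. Since $\theta\le\pi/2$, \eqref{cone} shows that $\widehat\Sigma\subset D\times[0,H]$. Taking $x$ to be the top point and $\nu\in\p\Ct$ gives $H^2\le2M\diam D$. As $d\le\diam D+H$, the claim follows.

(3) Let $B=1+n|\log2\varepsilon|+\max|\log f|$ and $\delta=2\varepsilon/B$. Apply Lemma \ref{comp} with $g=\ip{x_0}{\nu}+(4\varepsilon-B(t-t_0))\ell$.
\end{proof}

\section{Curvature estimates}\label{s3}

We write $A^{ij}$ for the entries of $A^{-1}$, and $\Lop=\p_t-\ell A^{ij}\n_i\n_j$.

\subsection{Bounds for the Gauss curvature}
We use Tso's quotient \cite{Tso} on short time intervals, as in \cite[Section 3.3]{MW}. Subtracting a multiple of $\ell$ in the denominator, rather than a constant, makes the argument independent of the angle.

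\begin{prop}\label{speed}
If $r\ge4\varepsilon>0$ and $d\le R$ on $[0,T)$, then $|F|\le C$ on $\Ct\times[0,T)$.
\end{prop}

\begin{proof}
Take $\delta<T$ as in Lemma \ref{inner}(3), and work on $[t_0,t_0+\delta]\cap[0,T)$. There $u=(h-\ip{x_0}{\nu})/\ell$ satisfies $2\varepsilon\le u\le C$. For the operator $\Pop\varphi=\p_t\varphi-A^{ij}A[\ell\varphi]_{ij}$ we have
\[
\Pop F=0,\qquad \Pop u=F-n,\qquad \Pop1=-\tr A^{-1}.
\]
Let $a\in\{0,\varepsilon\}$, $v=u-a$ and $Q=F/v$. Then $\n_\mu Q=0$, and $\Pop(Qv)=0$ reads
\[
\Lop Q-\frac2vA^{ij}(\ell v)_iQ_j=-\frac Qv\big(F-n+a\tr A^{-1}\big).
\]

Let $a=0$. At a spatial maximum with $Q\ge n/\varepsilon$ we get $\p_tQ\le-Q^2+nQ/u\le-Q^2/2$.

Let $a=\varepsilon$ and $q=-Q$. At a positive spatial maximum of $q$ we get
\[
\p_tq\le q^2+\frac qv\big(n-\varepsilon\tr A^{-1}\big),\qquad \tr A^{-1}\ge n(fe^{-F})^{1/n}\ge ce^{\varepsilon q/n}.
\]
Hence $\p_tq\le-q^2$ once $q\ge C$.

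Together these give $|F|\le C(1+(t-t_0)^{-1})$. Taking $t_0=t-\delta/2$ bounds $F$ for $t\ge\delta$. On $[0,\delta]$ it is bounded by continuity.
\end{proof}

\subsection{Principal curvature radii bound}
At a given point with $t>0$, diagonalize $A$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Extend the frame by parallel transport along radial geodesics. Further indices denote covariant derivatives. We have
\begin{align*}
\p_tA_{11}&=\ell F_{11}+2\ell_1F_1+F,\qquad F_1=\sum_i\frac{A_{ii1}}{\lambda_i}+(\log f)_1,\\
F_{11}&=\sum_i\frac{A_{ii11}}{\lambda_i}-\sum_{i,j}\frac{A_{ij1}^2}{\lambda_i\lambda_j}+(\log f)_{11},\qquad A_{11ii}=A_{ii11}+\lambda_1-\lambda_i .
\end{align*}
Moreover $2\ell_1F_1\le\ell\sum_iA_{ii1}^2/\lambda_i^2+C$, which is absorbed by the terms with $i=j$. Of the other terms we keep those in which exactly one of $i,j$ equals $1$. By the Codazzi equations,
\begin{equation}\label{A11}
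\Lop A_{11}\le-\ell\lambda_1\tr A^{-1}-\frac{2\ell}{\lambda_1}\sum_{i\ge2}\frac{A_{11i}^2}{\lambda_i}+F+C .
\end{equation}
At a boundary point, \eqref{bdry} lets us take $e_1$ either tangent to $\p\Ct$ or equal to $\mu$.

\begin{prop}\label{radii}
Suppose that $d\le R$ on $[0,T)$.
\begin{enumerate}
\item If $\theta\le\pi/2$, then $A\le Ce^t\sigma$. If in addition $F\le C$, then $A\le C\sigma$.
\item If $\theta>\pi/2$, $F\le C$, and the principal curvatures of $\p\Sigma_t$ are bounded, then $A\le C\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $z=X_{n+1}\in[0,R]$ be the height function. From $\n_iX=A_{ij}e_j$ we obtain
\[
\p_tX=\ell\n F+F\xi,\qquad A^{ij}\n_i\n_jX=\n F-\n\log f-n\nu .
\]
Therefore
\[
\Lop z\le\xi_{n+1}F+C\quad\text{in }\Ct,\qquad \n_\mu z=-\sin\theta\,A(\mu,\mu)\quad\text{on }\p\Ct .
\]
Fix $\Lambda$ with $\Lambda\sin\theta>\max|\n\log f|$. For $k\in\{0,1\}$ and $T'<T$, consider the maximum of $e^{-kt}(\lambda_1+\Lambda z)$ over $\Ct\times[0,T']$. We may assume that it is attained at a positive time.

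Suppose that the maximum point is on the boundary. If $e_1$ is tangential, then $\n_\mu A_{11}\le0$ by \eqref{bdry}. If $e_1=\mu$, then $\n_\mu F=0$ and \eqref{bdry} give
\[
\frac{\n_\mu A_{11}}{\lambda_1}=-\cot\theta\sum_{i\ge2}\Big(\frac{\lambda_1}{\lambda_i}-1\Big)-\n_\mu\log f\le\max|\n\log f| .
\]
In both cases $\n_\mu(A_{11}+\Lambda z)<0$, which is impossible at a maximum.

So the maximum point is interior. As $0\le\xi_{n+1}\le1$, \eqref{A11} yields
\[
k\lambda_1+\ell\lambda_1\tr A^{-1}\le C(1+F_+).
\]
For $k=1$, the inequality $F\le n\log\lambda_1+C$ bounds $\lambda_1$ at this point. For $k=0$ and $F\le C$, we get $\lambda_1\le C\lambda_n$, so that $\lambda_1^n\le C\det A\le C$. This proves both assertions.

(2) Consider the maximum of $\ell\lambda_1$ over $\Ct\times[0,T']$, again at a positive time. At a boundary point with $e_1$ tangential, \eqref{bdry} gives
\[
\n_\mu(\ell A_{11})=\ell\cot\theta\,A(\mu,\mu)<0,
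\]
which is impossible. At a boundary point with $e_1=\mu$, the hypothesis gives $\lambda_2,\dots,\lambda_n\ge c$. Hence $\lambda_1\le C\det A\le C$.

At an interior point we have $A_{11i}=-\lambda_1\ell_i/\ell$ and $\ell_{ii}=1-\ell$. By \eqref{A11},
\begin{align*}
0\le\Lop(\ell A_{11})&=\ell\Lop A_{11}-\ell(1-\ell)\lambda_1\tr A^{-1}+2\lambda_1\sum_i\frac{\ell_i^2}{\lambda_i}\\
&\le-\ell\lambda_1\tr A^{-1}+2\ell_1^2+C .
\end{align*}
Again $\lambda_1\le C\lambda_n$, and so $\lambda_1\le C$.
\end{proof}

\subsection{Regularity estimate}\label{reg}
Suppose that
\begin{equation}\label{unif}
C^{-1}\sigma\le A\le C\sigma
\end{equation}
on an interval $[0,T_1)$. On time intervals of bounded length, $h$ minus a fixed horizontal linear function is then bounded in $C^2$, and $\p_th$ is bounded. After division by $\ell$, it solves a concave uniformly parabolic equation with a homogeneous Neumann condition. The boundary $C^{2,\alpha}$ estimate for such problems \cite[Theorem 14.22]{L} and Schauder theory bound all derivatives of $A$ away from $t=0$, independently of $T_1$. This argument is carried out in \cite[Section 3.4]{MW} and does not use the sign of $\cot\theta$. In particular, if \eqref{unif} holds on $[0,T)$, then $T=\infty$.

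\section{The critical scaling of initial data}\label{s4}

By \eqref{Ld} we have $L\ge cV^{1/(n+1)}$. Choosing $v_0$ small, we find $v_0,j_0>0$ such that every admissible function satisfies
\begin{equation}\label{ridge}
V=v_0\quad\Longrightarrow\quad\J\ge j_0 .
\end{equation}

\begin{prop}\label{select}
Let $v_0,j_0>0$ satisfy \eqref{ridge}. For every smooth admissible $h_0$ there is $\tau>0$ such that the solution starting from $\tau h_0$ satisfies $\J\ge j_0$ on $[0,T)$. For this solution,
\begin{equation}\label{crit}
c\le d(t)\le C\quad\text{on }[0,T),\qquad \int_0^TI\,dt<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal S_\pm$ be the set of $\tau>0$ for which, at some time, $\J<j_0$ and $\pm(V-v_0)>0$. Both sets are open by continuous dependence. Once $\J<j_0$, this inequality persists by \eqref{mono}, and then $V$ cannot cross $v_0$ by \eqref{ridge}. So the two sets are disjoint. Since $\J(\tau h_0)=\tau L(h_0)-\tau^{n+1}V(h_0)$, small $\tau$ lie in $\mathcal S_-$ and large $\tau$ lie in $\mathcal S_+$. By connectedness, some $\tau$ lies in neither set. By \eqref{ridge}, its solution has $\J\ge j_0$ at all times.

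It follows that $\int_0^TI\,dt\le\J(0)-j_0$. By Lemma \ref{vol},
\[
V(t)\le\max\{V_0,V(0)\}+3(\J(0)-j_0).
\]
Thus $j_0\le L=\J+V\le C$, and \eqref{Ld} completes the proof.
\end{proof}

\begin{thm}\label{estimates}
A solution satisfies \eqref{unif} on $[0,T)$ in each of the following cases.
\begin{enumerate}
\item $\theta\le\pi/2$ and \eqref{crit} holds.
\item $\theta>\pi/2$, and $V$ and the principal curvatures of $\p\Sigma_t$ are bounded on $[0,T)$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to show that $d\le R$ and $r\ge c$ on $[0,T)$. Then Proposition \ref{speed} bounds $\det A$ from both sides, and Proposition \ref{radii} bounds $A$ from above.

(1) If $T<\infty$, then $A$ is bounded above by Proposition \ref{radii}(1), and $r\ge c$ by Lemma \ref{inner}(2).

Now let $T=\infty$. For each $\vartheta>0$ we have $|e^F-1|\le\vartheta+C_\vartheta(e^F-1)F$. So $\|\det A-f^{-1}\|_{L^1}$ is small whenever $I$ is small. By \eqref{moments}, there is $I_0>0$ such that $I(t)\le I_0$ implies
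\[
|D|\ge\tfrac12m(f)>0,\qquad 2R^{n-1}H\ge\tfrac12\int_{\Ct}\frac{|\nu_1|}{f}.
\]
By Lemma \ref{inner}(1), $r(t)\ge4\varepsilon$ at all such times, for a fixed $\varepsilon>0$. Take $\delta$ from Lemma \ref{inner}(3). The set $\{t:I(t)>I_0\}$ has finite measure. So for large $t$, the interval $[t-\delta,t]$ contains a time with $I\le I_0$, and hence $r(t)\ge2\varepsilon$. On the remaining compact interval $r$ is continuous and positive.

(2) Since $L\le\J(0)+V$, we have $d\le R$. By Blaschke's rolling theorem, $D$ contains a ball of fixed radius, so $|D|\ge c_0$. We claim that $V'>0$ whenever $V$ is sufficiently small.

Let $G=\{\nu\in\Ct:|\nu'|\le4nR^{n-1}H/c_0\}$. By \eqref{moments}, $\int_{\Ct}\det A\ge c_0$ and $\int_{\Ct\setminus G}\det A\le c_0/2$. Hence $\int_G\det A\ge c_0/2$. For $N>0$ we use $Fe^F\ge Ne^F-e^{N-1}$ on $G$ and $Fe^F\ge-1$ elsewhere. This gives
\[
V'\ge\tfrac12Nc_0\min\ell-Ce^{N-1}\sigma(G)-P_0 .
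\]
Fix $N$ so that the first term exceeds $P_0+1$. Since $H\le(n+1)V/c_0$, the measure $\sigma(G)$ tends to zero with $V$. This proves the claim.

Consequently $V\ge c$ on $[0,T)$, and $H\ge V/R^n\ge c$. Lemma \ref{inner}(1) gives $r\ge c$.
\end{proof}

\section{Convergence after translation}\label{s5}

The computation of the kernel in the next proof follows Cheng and Yau \cite{CY}.

\begin{lem}\label{loj}
Let $h_\infty$ be smooth and admissible with $\det A[h_\infty]=f^{-1}$. There are $\delta,C>0$ with the following property. If $h$ is smooth and admissible, and $\|h-h_\infty-\ip{x}{\nu}\|_{C^2}\le\delta$ for some horizontal $x$, then
\[
|\J(h)-\J(h_\infty)|\le C\|\log\det A[h]+\log f\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
After a translation, $h_\infty>0$. In this proof $A=A[h_\infty]$. Let $\varphi$ be Robin with $A^{ij}B_{ij}=0$, where $B=A[\varphi]$. On Robin functions, $V$ is a homogeneous polynomial of degree $n+1$. Its derivatives at $h_\infty$ therefore satisfy
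\[
d^3V(h_\infty,\varphi,\varphi)=(n-1)\,d^2V(\varphi,\varphi)=(n-1)\int_{\Ct}\varphi\det A\,A^{ij}B_{ij}=0 .
\]
By the first variation formula, the left side also equals
\[
\frac{d^2}{ds^2}\Big|_{s=0}\int_{\Ct}h_\infty\det(A+sB)=-\int_{\Ct}h_\infty\det A\,A^{ip}A^{jq}B_{ij}B_{pq}.
\]
So $B=0$ and $\varphi$ is linear. Being Robin, it is a combination of $\nu_1,\dots,\nu_n$. Linear elliptic theory now gives
\[
\|\varphi\|_{H^2}\le C\|A^{ij}A[\varphi]_{ij}\|_{L^2}
\]
for all Robin $\varphi$ that are $L^2$-orthogonal to $\nu_1,\dots,\nu_n$.

Adjust $x$ so that $\varphi=h-h_\infty-\ip{x}{\nu}$ has this orthogonality. Then $\|\varphi\|_{C^2}\le C\delta$, and
\[
F=\log\det A[h]+\log f=A^{ij}A[\varphi]_{ij}+O(|A[\varphi]|^2).
\]
For small $\delta$ it follows that $\|\varphi\|_{H^2}\le C\|F\|_{L^2}$. Finally,
\[
|\J(h)-\J(h_\infty)|=\Big|\int_0^1\!\!\int_{\Ct}\varphi\,\big(\det A-\det(A+sA[\varphi])\big)\,d\sigma\,ds\Big|\le C\|\varphi\|_{H^2}^2 .\qedhere
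\]
\end{proof}

\begin{prop}\label{conv}
A solution satisfying \eqref{unif} on $[0,T)$ converges exponentially to a translator. For given $h_0$, at most one dilation $\tau h_0$ converges to a translator.
\end{prop}

\begin{proof}
By Section \ref{reg}, $T=\infty$ and $\{h(\cdot,t):t\ge1\}$ is smoothly precompact modulo horizontal linear functions. Hence $\J$ is bounded below. Since $I\ge c\|F\|_{L^2}^2$, we have $\int_0^\infty\|F\|_{L^2}^2dt<\infty$, and the derivative bounds force $F\to0$. Every subsequential limit therefore solves $\det A=f^{-1}$. By Minkowski's uniqueness theorem, all limits are horizontal translates of one function $h_\infty$.

So $E=\J-\J(h_\infty)$ decreases to $0$, and Lemma \ref{loj} applies for large $t$. It gives
\begin{equation}\label{decay}
-E'\ge c\|F\|_{L^2}^2\ge cE .
\end{equation}
Thus $E\le Ce^{-ct}$ and $\int_t^{t+1}\|\p_th\|_{L^2}\le CE(t)^{1/2}$. Hence $h$ itself converges exponentially in $L^2$ to a limit $h^*$. Interpolation with the uniform derivative bounds gives $\|h-h^*\|_{C^k}\le C_k\|h-h^*\|_{L^2}^{1/2}$ for every $k$. This proves the first assertion.

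For uniqueness we argue as in \cite[Section 5]{MW}. Moving the center of dilation within $\{x_{n+1}=0\}$ only translates the solution, so we may assume $h_0>0$. Suppose that the solutions $h_1,h_2$ starting from $\tau_1h_0<\tau_2h_0$ both converge. Put $a=(\tau_2-\tau_1)\min(h_0/\ell)>0$. Since $h_1+a\ell$ is a subsolution, Lemma \ref{comp} gives $h_2-h_1\ge a\ell$ for all $t$. But the limits differ by a horizontal linear function, which vanishes at $\nu=E_{n+1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Combine Proposition \ref{select}, Theorem \ref{estimates}(1) and Proposition \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In (1), the bounds are clearly necessary. They are sufficient by Theorem \ref{estimates}(2) and Proposition \ref{conv}. Part (2) follows from Propositions \ref{select} and \ref{conv}.

For (3), let $h_\infty$ be the support function of $\Sigma^*$, and $V_\infty=V(h_\infty)$. Minkowski's first inequality \cite[Section 7.2]{Sch} gives
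\[
L\ge(n+1)V_\infty^{n/(n+1)}V^{1/(n+1)} .
\]
So \eqref{ridge} holds with $v_0=V_\infty$ and $j_0=nV_\infty=\J(h_\infty)$. Choose $\tau$ by Proposition \ref{select}, so that $E=\J-j_0\ge0$ on $[0,T)$. The function $\tau\mapsto\J(\tau h_\infty)$ has its unique maximum $j_0$ at $\tau=1$, and $\J(\tau h_0)\ge j_0$. Hence $\tau\to1$ and $E(0)\to0$ as $h_0\to h_\infty$.

Take $\delta$ as in Lemma \ref{loj}, and so small that $\|h-h_\infty\|_{C^2}\le\delta$ implies \eqref{unif}. Let $[0,T_1)$ be the maximal interval on which $\|h-h_\infty\|_{C^2}<\delta$. If $h_0$ is close to $h_\infty$, continuous dependence gives $T_1>1$. On $[0,T_1)$, \eqref{decay} holds, and so $-(E^{1/2})'\ge c\|\p_th\|_{L^2}$ while $E>0$. If $E$ reaches $0$, the solution is stationary from then on. Therefore
\[
\|h(\cdot,t)-h_\infty\|_{L^2}\le\|\tau h_0-h_\infty\|_{L^2}+CE(0)^{1/2},\qquad t<T_1 .
\]
By Section \ref{reg}, $h$ is uniformly bounded in $C^3$ on $[1,T_1)$. Interpolation gives $\|h-h_\infty\|_{C^2}\le\delta/2$ there, if $h_0$ is close enough to $h_\infty$. Hence $T_1=\infty$, and Proposition \ref{conv} applies.
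\end{proof}

\section{Counterexamples for obtuse angles}\label{s6}

In the rest of the paper, $\theta\in(\pi/2,\pi)$ and $\kappa=-\cot\theta>0$.

\subsection{Collapse of the wetting part}
Fix $s_0\in(\cos\theta,0)$ and put $\chi=(\nu_{n+1}-s_0)_+^3$. This $C^2$ function vanishes near $\p\Ct$.

\begin{lem}\label{dewet}
For each $\Lambda>0$ there is $\rho_0>0$ such that every solution with $h(\cdot,0)<\ell(\rho_0+\Lambda\chi)$ has $T\le\rho_0$.
\end{lem}

\begin{proof}
Choose $C_\Lambda$ with $(\Lambda+1)|A[\ell\chi]|\le C_\Lambda(\nu_{n+1}-s_0)_+$. Then choose $\delta\in(0,1)$ and $B\ge1$ with
\begin{equation}\label{choice}
n\log(\delta+C_\Lambda\delta)+\max\log f<-1,\qquad n\log(1+2C_\Lambda)+\max\log f<B\delta^3-1 .
\end{equation}
Put $\rho_0=\min\{\delta,1/B\}$ and
\[
\bar h=\ell\big(\rho_0-t+(\Lambda+Bt)\chi\big),\qquad0\le t\le\rho_0 .
\]
This function is Robin, and $A[\bar h]\le(\rho_0+C_\Lambda(\nu_{n+1}-s_0)_+)\sigma$.

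Suppose that $T>\rho_0$ and that $h$ touches $\bar h$ for a first time in $(0,\rho_0]$. At the touching point,
\[
0<A[h]\le A[\bar h],\qquad F\ge-1+B\chi .
\]
This contradicts the first inequality in \eqref{choice} if $\nu_{n+1}-s_0\le\delta$, and the second one otherwise. Hence $h<\bar h=0$ on $\p\Ct$ at time $\rho_0$. By \eqref{cone}, the support function of $D$ is then negative in every direction, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $\beta\ge0$ be a nonzero smooth function on $\RR^{n+1}$, radial about $E_{n+1}$ and supported in the ball of radius $|s_0|/2$ about that point. Define
\[
g(\nu)=\int_{\RR^{n+1}}\ip{x}{\nu}_+\,\beta(x)\,dx .
\]
This is the support function of a rotationally symmetric convex body $G$ with nonempty interior. It is smooth on $\Sph^n$, as one sees by transferring a rotation of $\nu$ to $\beta$. It vanishes for $\nu_{n+1}\le s_0/2$, so $g\le C_1\ell\chi$ on $\Ct$ for some $C_1$. For every $\varepsilon>0$, the function $h_0=g+\varepsilon\ell$ is admissible. Its body $G+\varepsilon\widehat{\Ct}$ has volume at least $|G|$.

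Define $\tau_0$ by $\tau_0^{n+1}|G|=V_0$, with $V_0$ from Lemma \ref{vol}. Take $\rho_0$ from Lemma \ref{dewet} with $\Lambda=C_1\tau_0$, and set $\varepsilon=\rho_0/\tau_0$. If $\tau<\tau_0$, then $\tau h_0<\ell(\rho_0+\Lambda\chi)$, so $T\le\rho_0$. If $\tau\ge\tau_0$, then Lemma \ref{vol} gives $V(t)\ge V_0+3P_0t$ on $[0,T)$.
\end{proof}

\subsection{Ridges along the contact line}
The following lemma says that property \eqref{cone} passes to weak limits.

\begin{lem}\label{closed}
Let $\Omega\subset\{x_{n+1}\ge0\}$ be a convex body with nonempty interior, and let $\Pi=\Omega\cap\{x_{n+1}=0\}$ be nonempty. Suppose that the surface area measure of $\Omega$ is $\varpi+|\Pi|\delta_e$, with $\varpi$ supported in $\Ct$. If $f_j^{-1}\sigma\to\varpi$ weakly for a sequence of solvable $f_j$, then
\begin{equation}\label{weakcap}
h_\Omega(\nu)\le h_\Pi(\nu')\qquad\text{for all }\nu\in\p\Ct .
\end{equation}
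\end{lem}

\begin{proof}
Let $\Omega_j$ be the corresponding capillary bodies, with $0$ in their wetting parts $D_j$. By \eqref{moments}, their surface area measures $S_j$ converge weakly to that of $\Omega$. Hence $\int\ip{x}{\nu}_+dS_j\ge c|x|$ uniformly for large $j$. The isoperimetric inequality then gives
\[
c\diam\Omega_j\le\int h_{\Omega_j}\,dS_j=(n+1)|\Omega_j|\le C .
\]
By Blaschke's selection theorem and Minkowski's uniqueness theorem, a subsequence converges to a translate of $\Omega$. The translation is horizontal because $h_{\Omega_j}(e)=0=h_\Omega(e)$, so we may assume that it is zero. Every limit of the $D_j$ lies in $\Pi$. Passing to the limit in \eqref{cone} gives \eqref{weakcap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Let $f_0$ be solvable, with hypersurface $\Sigma_0$ and wetting part $D_0$. It suffices to approximate $f_0$ by elements of $\Ft$ lying outside the closure of the solvable set.

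\smallskip
\noindent\textit{Step 1. Truncation.}
Let $\delta>0$ be small. By compactness of $\p D_0$, there is a finite set $N\subset\Sph^{n-1}$ such that
\[
\Pi=\{y\in\RR^n:\ip{y}{\omega}\le h_{D_0}(\omega)-\delta\ \text{ for all }\omega\in N\}
\]
is a polytope with nonempty interior, contained in the interior of $D_0$. Put
\[
\Omega=\{x\in\widehat\Sigma_0:\ip{x'}{\omega}-\kappa x_{n+1}\le h_{D_0}(\omega)-\delta\ \text{ for all }\omega\in N\}.
\]
The bottom face of $\Omega$ is $\Pi$. The new facets have normals $(\sin\theta\,\omega,\cos\theta)\in\p\Ct$. So the surface area measure of $\Omega$ is $\varpi+|\Pi|\delta_e$, where $\varpi$ is the sum of a restriction of $f_0^{-1}\sigma$ and finitely many atoms on $\p\Ct$.

By strict convexity of $\Sigma_0$, the part removed from $\widehat\Sigma_0$ lies in a slab $\{x_{n+1}\le\varepsilon_\delta\}$, where $\varepsilon_\delta\to0$ as $\delta\to0$. Projecting onto the vertical coordinate hyperplanes shows that the new facets have total area at most $C\varepsilon_\delta$. Hence $\varpi\to f_0^{-1}\sigma$ in total variation as $\delta\to0$.

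\smallskip
\noindent\textit{Step 2. The body $\Omega$ violates \eqref{weakcap}.}
The polytope $\{v\in\RR^n:\ip{v}{\omega}\le\kappa\text{ for all }\omega\in N\}$ contains the closed ball of radius $\kappa$. Since $n\ge2$, it is not equal to this ball, so it contains some $v$ with $|v|>\kappa$. As $\Pi$ is compact in the interior of $D_0$, for small $z>0$ we have $(y+zv,z)\in\Omega$ for all $y\in\Pi$. For $\nu=(\sin\theta\,v/|v|,\cos\theta)$ this gives
\[
h_\Omega(\nu)\ge h_\Pi(\nu')+z\sin\theta\,(|v|-\kappa)>h_\Pi(\nu').
\]

\noindent\textit{Step 3. Smoothing.}
Approximate the absolutely continuous part of $\varpi$ in $L^1$ by positive smooth functions, and replace the atoms by smooth bumps. We obtain positive smooth $g_j$ with $g_j\sigma\to\varpi$ weakly and
\[
\limsup_j\|g_j-f_0^{-1}\|_{L^1}\le\|\varpi-f_0^{-1}\sigma\|_{TV}.
\]
Since $\int\nu'\,d\varpi=0$, we can make $1/g_j$ balanced by adding a term $\varepsilon_j(1+\ip{a_j}{\nu'})$ to $g_j$, with $\varepsilon_j\to0$ and $|a_j|\le1$. Also $m(1/g_j)\to|\Pi|>0$. Thus $1/g_j\in\Ft$ for large $j$.

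If infinitely many $1/g_j$ were in the closure of the solvable set, there would be solvable $f_j$ with $f_j^{-1}\sigma\to\varpi$ weakly. This contradicts Step 2 and Lemma \ref{closed}. Letting $\delta\to0$ proves that the solvable set is nowhere dense.

For $f_0\equiv1$ we may take $N=-N$ and all $g_j$ even. This proves the last assertion.
\end{proof}

\section{Regularity of the Minkowski body}\label{s7}

We use the following facts about Alexandrov solutions of the Monge--Amp\`ere equation; see \cite{Fig} for (a) and (b). The symbol $\approx$ means comparable up to fixed constants.

\begin{enumerate}
\item[(a)] (Caffarelli \cite{Caf1,Caf2}.) Let $v\ge0$ be convex, with $\det D^2v$ between two positive constants in an open set. If $\{v=0\}$ is more than a point, it has no extreme point in that set. A strictly convex solution with smooth positive right side is smooth, and it satisfies interior $C^{2,\alpha}$ estimates on normalized sections.
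\item[(b)] (Alexandrov, Pogorelov.) Let $Z$ be bounded and convex. Let $v_1,v_2$ be convex with the same constant boundary value, and $\det D^2v_i=g_i$. Then
\[
|v_1-v_2|\le C_n|Z|^{1/n}\|g_1-g_2\|_{L^1(Z)}^{1/n}.
\]
If $g_1$ is a constant $\approx1$, then $\operatorname{osc}v_1\approx|Z|^{2/n}$. If also $Z$ lies between concentric balls of radii $1$ and $n$, then on each smaller sublevel set $D^2v_1\approx I_n$ and all derivatives of $v_1$ are bounded.
\item[(c)] (Li--Zhang \cite{LZ}.) A viscosity solution of a concave uniformly elliptic equation $G(D^2u)=g$, with a linear oblique boundary condition, is $C^{2,\alpha}$ up to the boundary for some $\alpha>0$, provided that $g$, the boundary and the boundary data are smooth.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
If $f$ is solvable, then $f\in\Ft$ by \eqref{moments}, and the solution bounds a translate of $\Omega_f$. Its contact line is smooth and strictly convex, so a ball rolls freely in $D_f$.

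Conversely, let $f\in\Ft$, and let a ball of radius $\rho$ roll freely in $D=D_f$. Let $h$ be the $1$-homogeneous support function of $\Omega_f$. The closure of $\Sph^n\setminus\Ct$ spans the convex cone $\Gamma=\{x:x_{n+1}\le-\kappa|x'|\}$. We show that $h|_{\Ct}$ is smooth and admissible.

\smallskip
\noindent\textit{Step 1. We have $h(x)=h_D(x')$ on $\Gamma$.}
Consider $U(y)=h(y,-1)$ on $B=\{y\in\RR^n:|y|<1/\kappa\}$. Then $U\ge h_D$, $U(0)=0$ and $\p U(0)=D$. The only mass of the surface area measure in the interior of $\Gamma$ is at $e$, so $|\p U(B)|=|D|$.

Let $y_0\in\p B$, and let $p\in\p D$ have $y_0$ as an outer normal. If $U>\ip{p}{\cdot}$ on $\p B$, then $\p U(B)$ contains a neighborhood of $p$ as well as $D$. This contradicts $|\p U(B)|=|D|$. So $U(y_1)=\ip{p}{y_1}$ for some $y_1\in\p B$, and $y_1$ is an outer normal of $D$ at $p$. The rolling ball makes the normal direction unique, so $y_1=y_0$. Thus $U=h_D$ on $\p B$. By convexity, $U=h_D$ in $B$.

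\smallskip
\noindent\textit{Step 2. Interior regularity.}
Suppose that a normal cone of $\Omega_f$ is more than a ray. By (a), applied in a gnomonic chart, none of its extreme rays passes through the interior of $\Ct$. Hence it is contained in the convex cone $\Gamma$. So $h$ is strictly convex in gnomonic charts on the interior of $\Ct$. By (a), it is smooth there with $A>0$.

\smallskip
\noindent\textit{Step 3. Reflection at the boundary.}
Fix $\nu_0\in\p\Ct$, and rotate about the vertical axis so that $\nu_0=\sin\theta\,(1,0,\dots,0,-\kappa)$. Let $p\in\p D$ have outer normal $E_1$. All constants below are independent of $\nu_0$ and $p$. For $y=(\bar y,y_n)\in\RR^{n-1}\times\RR$, put
\[
u(y)=h(1,\bar y,y_n-\kappa)-\ip{p}{(1,\bar y)},\qquad \psi(\bar y)=\kappa\big(1-\sqrt{1+|\bar y|^2}\big)\le0 .
\]
In this chart $\Gamma$ is $\{y_n\le\psi\}$, and
\[
\det D^2u=g\,\mathbf 1_{\{y_n>\psi\}}
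\]
with $g$ smooth and positive. The convex function $u$ is nondecreasing in $y_n$, because $\Omega_f\subset\{x_{n+1}\ge0\}$. By Step 1, it is independent of $y_n$ in $\{y_n\le\psi\}$, and $u(0)=0$. The rolling ball gives
\begin{equation}\label{roll}
u(y)\ge\rho\big(\sqrt{1+|\bar y|^2}-1\big).
\end{equation}
The normal cone at $p$ contains $e$ and $\nu_0$. So by Step 2, $u>0$ in $\{y_n>0\}$.

For small $s>0$, \eqref{roll} shows that $|\bar y|\le C\sqrt s$ on $\{u<s\}$. Fix $C_0$ so that $\psi>-C_0s$ for these $\bar y$, and define
\[
v_s(y)=u\big(\bar y,\,|y_n+C_0s|-C_0s\big),\qquad Z_s=\{v_s<s\}.
\]
The function $v_s$ is convex and nonnegative. It vanishes at $0$ and equals $u$ for $y_n\ge-C_0s$. For each $b>0$, compactness gives a positive lower bound for $u$ on $\{|\bar y|\le1,\ y_n=b\}$, uniformly in $\nu_0$ and $p$. Hence
\[
\varepsilon_s:=(\sqrt s+\diam Z_s)^{1/n}\to0\qquad\text{uniformly as }s\to0 .
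\]

In $Z_s$, the function $v_s$ is independent of $y_n$ near the plane of reflection. So its Monge--Amp\`ere measure has a density $g_s$ with $0\le g_s\le C$. Outside the slab $\{-2C_0s\le y_n\le0\}$ we have $|g_s-g(0)|\le C\diam Z_s$. Comparing $v_s$ with the constant $s$ in (b) gives $|Z_s|\ge cs^{n/2}$. The part of $Z_s$ in the slab has volume at most $Cs^{(n+1)/2}$. Therefore
\[
\|g_s-g(0)\|_{L^1(Z_s)}\le C\varepsilon_s^n|Z_s| .
\]
Let $w_s$ solve $\det D^2w_s=g(0)$ in $Z_s$, with $w_s=s$ on $\p Z_s$. By (b), $|v_s-w_s|\le C\varepsilon_s|Z_s|^{2/n}$ and $\operatorname{osc}w_s\approx|Z_s|^{2/n}$. Since $\operatorname{osc}v_s=s$, for small $s$ we obtain
\begin{equation}\label{approx}
|Z_s|\approx s^{n/2},\qquad |v_s-w_s|\le C\varepsilon_ss\quad\text{in }Z_s .
\end{equation}

\noindent\textit{Step 4. Iteration.}
By John's lemma, choose a linear map $\Theta_s$ such that $\Theta_sZ_s$ lies between concentric balls of radii $1$ and $n$. Put $W=s^{-1}w_s\circ\Theta_s^{-1}$. By (b), on $\{W<3/4\}$ we have $D^2W\approx I_n$, with all derivatives bounded. By \eqref{approx}, $W\ge-C\varepsilon_s$ and $W(0)\le C\varepsilon_s$. So $\{W<3/4\}$ contains a fixed ball about $0$, and
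\begin{equation}\label{Wlow}
W(x)\ge c|x|^2-C\varepsilon_s\ \text{ on }\{W<3/4\},\qquad D^2w_s(0)\approx s\,\Theta_s^*\Theta_s .
\end{equation}

Let $s'=\lambda s$ with $0<\lambda\le1/4$, and let $e_n$ be the last coordinate vector of the chart. From the definition, $v_{s'}(y)=v_s(\tilde y)$, where $\tilde y$ is either $y$ or $y-2C_0(s-s')e_n$. Since $|Z_s|\ge cs^{n/2}$ and $|\bar y|\le C\sqrt s$ on $Z_s$, the set $Z_s$ contains a segment of length $c\sqrt s$ parallel to $e_n$. Hence $|\Theta_se_n|\le C/\sqrt s$, and so $|\Theta_s(y-\tilde y)|\le C\sqrt s$.

If $y\in Z_{s'}$, then $W(\Theta_s\tilde y)\le\lambda+C\varepsilon_s$. For small $s$, the gradient bound for $W$ and \eqref{approx} now give $Z_{s'}\subset\{w_s<s/2\}$ and
\begin{equation}\label{next}
|v_{s'}-w_s|\le C\varepsilon_ss\qquad\text{in }Z_{s'} .
\end{equation}
By \eqref{Wlow}, $\Theta_sZ_{s'}\subset B_{C\sqrt{\lambda+\varepsilon_s}}(0)$, with $C$ independent of $\lambda$. Fix $\lambda$ so small that, for all small $s$, this ball has radius at most $1/2$. Since $\Theta_sZ_s$ contains a unit ball, we get $Z_{s'}-Z_{s'}\subset\frac12(Z_s-Z_s)$. Therefore $\diam Z_{s'}\le\frac12\diam Z_s$, and
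\begin{equation}\label{geom}
\varepsilon_{s'}\le2^{-1/n}\varepsilon_s .
\end{equation}

The set $\Theta_sZ_{s'}$ has bounded diameter and volume $\approx\lambda^{n/2}$. So $\Theta_{s'}\Theta_s^{-1}$ and its inverse are bounded. By \eqref{approx} and \eqref{next}, $|w_{s'}-w_s|\le C\varepsilon_ss$ in $Z_{s'}$. These two functions solve the same equation. In the coordinates $x=\Theta_sy$, their difference therefore solves a linear uniformly elliptic equation with uniformly smooth coefficients in a fixed ball about $0$. Schauder's estimate gives
\[
(1-C\varepsilon_s)D^2w_s(0)\le D^2w_{s'}(0)\le(1+C\varepsilon_s)D^2w_s(0).
\]

Fix $s_1$ small and put $s_k=\lambda^{k-1}s_1$. By \eqref{geom}, $\sum_k\varepsilon_{s_k}<\infty$. Hence $D^2w_{s_k}(0)\approx D^2w_{s_1}(0)$ for all $k$. Moreover $D^2w_{s_1}(0)\approx I_n$, with constants depending on $s_1$, because $Z_{s_1}$ has bounded diameter and volume $\approx s_1^{n/2}$. By \eqref{Wlow}, $s_k\Theta_{s_k}^*\Theta_{s_k}\approx I_n$. Returning to the original coordinates, we conclude that
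\begin{equation}\label{final}
D^2w_{s_k}\approx I_n\ \text{ in }B_{c\sqrt{s_k}}(0),\qquad |u-w_{s_k}|\le C\varepsilon_{s_k}s_k\ \text{ in }B_{c\sqrt{s_k}}(0)\cap\{y_n\ge0\}.
\end{equation}

\noindent\textit{Step 5. Conclusion.}
For small $b>0$ let $y_b=be_n$. Choose $k$ with $b\approx\sqrt{s_k}$ and $2b\le c\sqrt{s_k}$, where $c$ is the constant in \eqref{final}. Let $l$ be the affine function tangent to $w_{s_k}$ at $y_b$. By \eqref{final}, for a small fixed $c_1$ and all small $b$, the section $\{u<l+c_1b^2\}$ contains $B_{c_2b}(y_b)$ and is contained in $B_{b/2}(y_b)$. There $\det D^2u=g$. The rescaled interior estimate in (a) gives $D^2u(y_b)\approx I_n$.

Every interior point of $\Ct$ near the boundary is of the form $y_b$ for some $\nu_0$. Together with Step 2, this gives $A\approx\sigma$ in the interior of $\Ct$, and so $h\in C^{1,1}(\Ct)$. By \eqref{final} we also have $0\le u(y_b)\le Cb^2$. Thus $\p_{y_n}u(0)=0$, which is the Robin condition at $\nu_0$.

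In each chart, $u$ now solves $\log\det D^2u=\log g$ in $\{y_n>\psi\}$, with the oblique condition $\p_{y_n}u=0$ on $\{y_n=\psi\}$. On the compact range of $D^2u$, the operator agrees with a concave uniformly elliptic one. By (c) and Schauder theory, $u$ is smooth up to the boundary. Hence $h|_{\Ct}$ is smooth and admissible with $\det A=f^{-1}$, and $f$ is solvable.
\end{proof}

\end{document}
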